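\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ba}[1]{\overline{#1}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\geq}{\geqslant}
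\renewcommand{\leq}{\leqslant}

\title[CCA groups with cyclic or quaternion Sylow $2$-subgroups]{Characterising CCA groups with cyclic or quaternion Sylow $2$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{CCA} if, in each of its connected Cayley graphs, all automorphisms preserving the natural edge-colouring normalise the regular representation. Morgan, Morris and Verret characterised this property for Sylow cyclic groups of order not divisible by four.

We characterise it for all groups with cyclic or generalised quaternion Sylow $2$-subgroups. These include all groups of odd order and all Sylow cyclic groups, and for the latter the answer is completely explicit. We also study groups with no element of order four, and we determine which non-abelian composition factors a colour-preserving automorphism group can have beyond those of the underlying group.
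\end{abstract}

\maketitle

\section{Introduction}

Only finite groups and graphs are considered. Given an inverse-closed subset $S$ of a group $G$, the \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and $g$ is joined to $sg$ by an edge of colour $\{s,s^{-1}\}$ whenever $s\in S$. Right multiplications preserve colours. We therefore regard $G$ as a regular subgroup of the group $\Aut_c(\Cay(G,S))$ of all colour-preserving automorphisms.

\begin{defn}[\cite{HKMM}]
The graph $\Cay(G,S)$ is \emph{CCA} if $G$ is normal in $\Aut_c(\Cay(G,S))$. A group is \emph{CCA} if all its connected Cayley graphs are.
\end{defn}

Equivalently, a Cayley graph is CCA when each colour-preserving automorphism that fixes the identity is a group automorphism.

Hujdurovi\'c, Kutnar, D.~W.~Morris and J.~Morris \cite{HKMM} determined the abelian CCA groups. They also proved that a non-CCA group of odd order has a section that is either the Frobenius group $\F_{21}$ of order $21$ or a certain generalised wreath product, a condition that is necessary but not sufficient. Groups of odd squarefree order were settled in \cite{DHKM}. The closest work to ours is that of Morgan, Morris and Verret \cite{MMV}, who dealt with groups that are \emph{Sylow cyclic} (all Sylow subgroups are cyclic) and have order not divisible by four. Such a group is non-CCA exactly when it has a normal subgroup isomorphic to $\F_{21}$. The same authors showed that a simple group is CCA precisely when it has no element of order four \cite{MMVsimple}. See \cite{FM} for further examples and \cite{DWM} for recent work on automorphisms that permute the colours.

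The order of $G$ fails to be divisible by four exactly when $G$ contains neither $\ZZ_4$ nor $\ZZ_2^2$. We drop the Sylow cyclic hypothesis of \cite{MMV}, and we allow either one of these two subgroups.

Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:constr} gives four constructions of non-CCA graphs. In Section~\ref{sec:chief}, we prove for \emph{every} $G$ that a non-abelian chief factor of the colour-preserving group that is not covered by $G$ is a power of $\PSL(2,7)$ or of some $\Alt(2^m)$, and we show that all of these simple groups occur. In Section~\ref{sec:nofour}, we show that our first construction accounts for every non-CCA group with no element of order four, unless $\PSL(2,7)$ intervenes.

Our main result is Theorem~\ref{thm:main}. It says that the four constructions account for \emph{all} non-CCA groups with no subgroup $\ZZ_2^2$. In particular, it gives a necessary and sufficient condition for all groups of order not divisible by four. Lastly, in Section~\ref{sec:sylow}, we deduce that a Sylow cyclic group $G$ of any order is non-CCA if and only if it has a normal subgroup isomorphic to $\F_{21}$, or an element of order four inverts a non-identity element of odd order, or $|G:\Z(G)|\equiv4\pmod 8$.

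We do not characterise all CCA groups. Remark~\ref{rem:open} says what remains.

\section{Preliminaries}\label{sec:prelim}

We write $\D_n$ for the dihedral group of order $2n$ and call $\ZZ_2^2$ a \emph{four-group}. The largest normal subgroup of odd order in a group $A$ is $\OO(A)$, and $\OO_2(A)$, $\OO^2(A)$ and $\Phi(A)$ have their usual meanings. We use standard facts about coprime action and components from \cite{KS}, as well as the Feit--Thompson Theorem.

If $E$ acts on a group $N$, then an \emph{$E$-eigenelement} is an element $x\in N$ such that $x^e\in\{x,x^{-1}\}$ for all $e\in E$.

\begin{lem}\label{lem:coprime}
Let an elementary abelian $2$-group $E$ act on a group $N$ of odd order. Then $N$ is generated by the subgroups $\C_N(E_0)$ with $|E:E_0|\leq2$, and hence by $E$-eigenelements.
\end{lem}
\begin{proof}
For the first claim, see \cite[Chapter~8]{KS}. Let $x\in\C_N(E_0)$ and $e\in E\setminus E_0$. Then $e$ inverts $x^{-1}x^e$, so it inverts its unique square root $w$. It therefore fixes $xw$, and $x=(xw)w^{-1}$ is a product of eigenelements.
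\end{proof}

Let $A$ be a permutation group with a regular subgroup $G$. Following \cite{MMV}, we label the points $[g]$, for $g\in G$, so that $[g]^h=[gh]$, and we write $[X]=\{[x]\colon x\in X\}$. Let $Q$ be the stabiliser of $[1]$ in $A$, so that $A=QG$ and $Q\cap G=1$. The group $A$ preserves the set of edges $\{[g],[sg]\}$, $g\in G$, if and only if $[s]^Q\subseteq\{[s],[s^{-1}]\}$, that is,
\begin{equation}\label{eq:adm}
QsQ\subseteq Qs\cup Qs^{-1}.
\end{equation}

\begin{defn}
An element $s\in G$ is \emph{admissible} if it satisfies \eqref{eq:adm}. We call $A$ a \emph{colour group} on $G$ if the admissible elements generate $G$.
\end{defn}

Thus $G$ is non-CCA if and only if it fails to be normal in some colour group on $G$. Any subgroup of a colour group that contains $G$ is again a colour group.

\begin{lem}\label{lem:basic}
Let $A$ be a colour group on $G$, let $s$ be admissible and let $Q_s=Q\cap Q^s$.
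\begin{enumerate}[\rm(i)]
\item $Q$ is a $2$-group, and $G$ normalises no non-trivial subgroup of $Q$.
\item The powers of $s$ are admissible, $\grp{s}Q$ is a subgroup, and $Q_s$ is the kernel of its action on $[\grp s]$. If $Q_s\neq Q$, then $|s|\geq3$, $|Q:Q_s|=2$, $\grp sQ/Q_s\cong\D_{|s|}$, and each element of $Q\setminus Q_s$ maps $[s^j]$ to $[s^{-j}]$ for all $j$.
\item Let $V\trianglelefteq A$. Then $[1]^V=[W]$ for some $W\leq G$. Either $s$ normalises $V\cap Q$, or $1\neq s^2\in W$.
\item Let $N\leq G$ be normal in $A$ and let $K$ be the kernel of $A$ on the set of $N$-orbits. Then $K=N\rtimes(K\cap Q)$, the group $A/K$ is a colour group on $G/N$, and $sN$ is admissible.
\end{enumerate}
\end{lem}
\begin{proof}
The first claim of (i) is \cite[Lemma~6.3]{HKMM}, and the second holds because $G$ is transitive. The edges of colour $\{s,s^{-1}\}$ form disjoint cycles (degenerate if $|s|\leq2$), which are blocks for $A$. The one through $[1]$ has vertex-set $[\grp s]$ and stabiliser $\grp sQ$, and this gives (ii).

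For (iii), which is a variant of \cite[Lemma~2.4]{MMV}, take $W=G\cap VQ$. If $V\cap Q$ fixes $[s]$, then it lies in $V\cap Q^s=(V\cap Q)^s$. Otherwise, $[s]$ and $[s^{-1}]$ are distinct points of one $V$-orbit, and hence so are $[s^2]$ and $[1]$. Part (iv) is immediate from the definitions (compare \cite[Lemma~3.4]{DHKM}).
\end{proof}

From now on, whenever a colour group is given, $S$ denotes the set of its admissible elements of prime power order. By Lemma~\ref{lem:basic}(ii), $S$ generates $G$. (This reduction to prime power orders comes from \cite{HKMM}.)

The elements of $\N_G(Q)$ are admissible. If $s\in G$, $q\in Q$ and $s^q\in G$, then $[s]^q=[s^q]$. Hence, in a subgroup of $G$ that is normalised by $Q$, the admissible elements are exactly the $Q$-eigenelements.

\section{Four constructions for non-CCA graphs}\label{sec:constr}

The first construction is a variant of \cite[Proposition~3.3 and Remark~3.4]{HKMM}. It is also related to the wreath product construction of \cite[Proposition~3.1]{MMV}.

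\begin{defn}
A \emph{sign triple} of $G$ is a triple $(N,L,E)$, where $N\trianglelefteq G$, $L\leq G$, $G=NL$ and $E$ is an elementary abelian $2$-subgroup of $\Aut(N)$, such that
\begin{itemize}
\item $E$ fixes $N\cap L$ pointwise,
\item the group of automorphisms of $N$ induced by $L$ normalises $E$ but does not centralise it, and
\item $N$ is generated by $E$-eigenelements.
\end{itemize}
\end{defn}

By Lemma~\ref{lem:coprime}, the last condition is automatic when $|N|$ is odd.

\begin{prop}\label{prop:sign}
A group with a sign triple is non-CCA.
\end{prop}
\begin{proof}
Choose $e\in E$ not centralised by $L$, and put $\varphi(\ell x)=\ell x^e$ for $\ell\in L$ and $x\in N$. This is a well-defined permutation of $G$, as $e$ fixes $N\cap L$. The set $\Sigma$ of $E$-eigenelements of $N$ is $L$-invariant. For $s\in L$ we have $\varphi(sg)=s\varphi(g)$, while for $s\in\Sigma$ we have
$$\varphi(s\ell x)=\varphi(\ell s^\ell x)=\ell(s^\ell)^{\pm1}x^e=s^{\pm1}\varphi(\ell x).$$
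So $\varphi$ preserves the colours of the connected graph $\Cay(G,L\cup\Sigma)$. It fixes $L$ pointwise and agrees with $e$ on $N$, so the choice of $e$ shows that $\varphi\notin\Aut(G)$.
\end{proof}

The next lemma will be our way of finding sign triples.

\begin{lem}\label{lem:sign}
Let $A$ be a colour group on $G$, let $N\leq G$ be normal in $A$, let $E\leq Q$ and let $L=\N_G(E)$. Suppose that $S\subseteq N\cup L$. Then $G=NL$ and $E$ acts faithfully on $N$. Moreover, either $(N,L,E)$ is a sign triple, or $L$ centralises $E$. In the latter case, $E$ normalises $G$ and $E\cap\Phi(Q)=1$.
\end{lem}
\begin{proof}
Clearly $G=NL$. The subgroup $\C_E(N)$ is normalised by $N$ and $L$, so it is trivial. Also $[N\cap L,E]\leq N\cap E=1$. The set $\Sigma$ of $E$-eigenelements of $N$ is $L$-invariant and contains $S\cap N$ and $N\cap L$. Hence $G=\grp\Sigma L$ and $N=\grp\Sigma(N\cap L)=\grp\Sigma$. The square of any element of $E$ centralises $\Sigma$, so $E$ is elementary abelian. Thus we have a sign triple unless $L$ centralises $E$.

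If $L$ centralises $E$, then $E$ normalises $NL=G$. Since $\Phi(Q)$ centralises every $Q$-eigenelement, $E\cap\Phi(Q)$ centralises $S$ and is therefore trivial.
\end{proof}

The second construction generalises the non-CCA graph on $\F_{21}$ found in \cite{HKMM}.

\begin{defn}
An \emph{envelope} of $G$ is a group $B\geq G$ with normal subgroups $N<X$ such that $B=GX$, $N$ is a subgroup of $G$ of odd order and, for some $k\geq1$,
$$X/N\cong\PSL(2,7)^k\quad\text{and}\quad(X\cap G)/N\cong\F_{21}^k.$$
\end{defn}

The definition says nothing about generating sets or about how $X$ acts on $N$. It turns out that no such condition is needed.

\begin{prop}\label{prop:env}
Let $B$ be an envelope of $G$ and let $Q$ be a Sylow $2$-subgroup of $X$. Then $B$, acting on the right cosets of $Q$, is a colour group on $G$ in which $G$ is not normal. In particular, $G$ is non-CCA.
\end{prop}
\begin{proof}
We have $Q\cong\D_4^k$, $Q\cap G=1$ and $X=Q(X\cap G)$, so $B=QG$. As $\OO_2(X)=1$, the action is faithful. As $\F_{21}^k$ is not normal in $\PSL(2,7)^k$, $G$ is not normal in $B$.

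Let $H$ be generated by the admissible elements of $G$. By \eqref{eq:adm}, $B_0=QH$ is a subgroup, and we must show that $B_0=B$. Since $\N_B(Q)=Q\N_G(Q)\leq B_0$, the Frattini argument reduces us to showing that $X_0=B_0\cap X$ equals $X$.

Let $Q_0$ have index two in $Q$. Then $\N_X(Q_0)=QD$, where $D=\N_{X\cap G}(Q_0)$ has odd order. The subgroup $Q_0D$ has index two in $QD$, so $Q/Q_0$ acts on $Q_0D/Q_0\cong D$. By Lemma~\ref{lem:coprime}, $D$ is generated by elements $s$ with $s^q\in Q_0s^{\pm1}$ for all $q\in Q$, and these are admissible. Hence $\N_X(Q_0)\leq X_0$.

Now $\PSL(2,7)$ is generated by the normalisers of the two four-subgroups of a Sylow $2$-subgroup. Since $|N|$ is odd, the normaliser of a $2$-subgroup maps onto the normaliser of its image modulo $N$. It follows that $X_0N=X$.

It remains to show that $N\leq X_0$. Choose a four-subgroup $V_i$ in the $i$th factor of $Q\cong\D_4^k$ (the factors being those given by $X/N$), and let $W=V_1\times\cdots\times V_k$. Then $\Phi(Q)$ is generated by one involution from each $V_i$. Since $X_0/(X_0\cap N)\cong\PSL(2,7)^k$, the group $\N_{X_0}(W)$ induces $\Sym(3)^k$ on $W$. A subgroup $W_0$ of index at most two in $W$ meets every $V_i$ non-trivially, so it contains $\Phi(Q)^x$ for some $x\in X_0$. By Lemma~\ref{lem:coprime}, $\C_N(\Phi(Q))$ is generated by $Q$-eigenelements and so lies in $X_0$. Hence $\C_N(W_0)\leq\C_N(\Phi(Q))^x\leq X_0$. These subgroups $\C_N(W_0)$ generate $N$, by the same lemma.
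\end{proof}

The third construction is known.

\begin{prop}[{a special case of \cite[Proposition~2.5]{HKMM}}]\label{prop:roots}
Let $\tau$ be an involution of $G$. Let $H$ be a subgroup of index greater than two that contains $\tau$ and is generated by $\grp\tau$-eigenelements. If $H$ and the square roots of $\tau$ generate $G$, then $G$ is non-CCA.
\end{prop}

\begin{cor}\label{cor:quat}
A group $G$ with a generalised quaternion Sylow $2$-subgroup $R$ is non-CCA.
\end{cor}
\begin{proof}
Let $\tau$ be the involution of $R$ and let $O=\OO(G)$. By the Brauer--Suzuki Theorem \cite{BS}, $O\grp\tau\trianglelefteq G$. Any subgroup $H\geq O\grp\tau$ therefore equals $O\C_H(\tau)$, and so is generated by $\grp\tau$-eigenelements. Every Sylow $2$-subgroup of $G$ is conjugate under $O$ to one containing $\tau$, and the latter is generated by square roots of $\tau$. Hence $O$ and the square roots of $\tau$ generate a subgroup containing the normal closure of $R$.

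If $OR$ is not normal in $G$, then $H=O\N_G(R)$ is a proper subgroup of odd index, and Proposition~\ref{prop:roots} applies by the Frattini argument. Otherwise, $OR/O$ has a complement $D/O$ in $G/O$, and Proposition~\ref{prop:roots} applies to $H=D\grp\tau$, which has index $|R|/2\geq4$.
\end{proof}

The last construction reverses a cyclic quotient.

\begin{prop}\label{prop:reverse}
Let $G=O\rtimes\grp r$ with $|O|$ odd, and let $\rho$ be the automorphism of $O$ induced by $r$. Suppose that $\alpha\in\Aut(O)$, that $\alpha^2=1$, and that $e=(\alpha\rho)^2$ is an involution commuting with $\rho$. Then $G$ is non-CCA.
\end{prop}
\begin{proof}
As $e$ commutes with $\rho$ and $\alpha\rho$, the group $E=\grp{\alpha,e}$ is elementary abelian. From $\alpha\rho\alpha=e\rho^{-1}$ we get $\rho^j\alpha\rho^j=\alpha e^j$ for all $j$. Put $\varphi(r^jx)=r^{-j}x^\alpha$ for $x\in O$. Then $\varphi(rg)=r^{-1}\varphi(g)$ for all $g\in G$, and every $E$-eigenelement $s\in O$ satisfies
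$$\varphi(sr^jx)=r^{-j}s^{\rho^j\alpha}x^\alpha=s^{\rho^j\alpha\rho^j}r^{-j}x^\alpha=s^{\pm1}\varphi(r^jx).$$
By Lemma~\ref{lem:coprime}, $\varphi$ preserves the colours of a connected Cayley graph, and it fixes $1$. If it were an automorphism of $G$, then $\rho\alpha=\alpha\rho^{-1}$, that is, $e=1$.
\end{proof}

\section{Non-abelian chief factors}\label{sec:chief}

In this section, $G$ is arbitrary. We need the following consequence of \cite[Theorem~1]{Guralnick}, which relies on the classification of finite simple groups and was applied to the CCA problem in \cite{MMVsimple}. If a non-abelian simple group has a proper subgroup of index $2^m$, then it is either $\Alt(2^m)$ or $\PSL(2,p)$ with $p=2^m-1$ prime, where $m\geq3$, and the subgroup is a point-stabiliser in the natural action of degree $2^m$.

\begin{thm}\label{thm:chief}
Let $A$ be a colour group on $G$, let $X/Y=T_1\times\cdots\times T_k$ be a chief factor of $A$ with each $T_i$ non-abelian simple, and let $D=(G\cap X)Y/Y$. If $T_i\not\leq D$, then $(T_i,T_i\cap D)$ is either $(\PSL(2,7),\F_{21})$ or $(\Alt(2^m),\Alt(2^m-1))$ with $m\geq3$.

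In particular, if $G$ is soluble, then every non-abelian composition factor of $A$ is isomorphic to $\PSL(2,7)$.
\end{thm}
\begin{proof}
Since $|A:G|$ is a power of $2$, so is $|T_i:T_i\cap D|$. We may thus assume that $T_i\cong\PSL(2,p)$ with $p\geq7$ a Mersenne prime, and we must show that $p=7$. Replace $X/Y$ by the product of the $G$-conjugates of $T_i$, and then $A$ by $GX$. Now, for every $j$, the subgroup $D_j=T_j\cap D$ is a point-stabiliser in $T_j$. It is self-normalising in $T_j$ and normal in $D$, so $D=D_1\times\cdots\times D_k$.

Let $\Delta_j$ be the set of $p+1$ conjugates of $D_j$ in $T_j$. Then $A$ acts on the set of conjugates of $D$ in $X/Y$, which is $\Omega=\Delta_1\times\cdots\times\Delta_k$. As $G$ fixes $D$, the group $Q$ is transitive on $\Omega$, and so are its conjugates. For $U\leq A$, let $U^{(j)}$ be the subgroup of $\Aut(T_j)\cong\PGL(2,p)$ induced by $\N_U(T_j)$, and let $I(U)$ be the set of $j$ for which $U^{(j)}$ is intransitive on $\Delta_j$. We claim that
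\begin{equation}\label{eq:orbits}
U\text{ has at least }|I(U)|+1\text{ orbits on }\Omega.
\end{equation}
(For transitive $U$, compare \cite{PS}.) Choose a representative $j$ of each $U$-orbit on $I(U)$ and an orbit $\Sigma_j$ of $U^{(j)}$ on $\Delta_j$. Translating by $U$ gives a $U$-invariant family of non-empty proper subsets $\Sigma_j\subset\Delta_j$, one for each $j\in I(U)$. The function sending $\omega\in\Omega$ to $|\{j\in I(U)\colon\omega_j\in\Sigma_j\}|$ is constant on $U$-orbits and takes $|I(U)|+1$ values. This proves \eqref{eq:orbits}.

The next step adapts the idea of \cite[Theorem~6.8]{HKMM} and \cite[Lemma~2.5]{MMV}. By \eqref{eq:orbits}, each $Q^{(j)}$ is transitive on $\Delta_j$ and so has order at least $p+1\geq8$. The Sylow $2$-subgroups of $\PGL(2,p)$ are dihedral. Hence $Q^{(j)}$ has elements of order four, and they all have the same square $z_j(Q)\in T_j$. Define $z_j(Q^s)$ in the same way.

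If $z_j(Q^s)=z_j(Q)$ for all $j$ and all $s\in S$, then $\{z_1(Q),\ldots,z_k(Q)\}$ is invariant under $G$ and $Q$, and hence under $A$. This is impossible, since $\Z(T_1)=1$. So there are $s\in S$ and $i$ with
\begin{equation}\label{eq:active}
z_i(Q^s)\neq z_i(Q).
\end{equation}
The group $Q_s^{(i)}$ has index at most two in both $Q^{(i)}$ and $(Q^s)^{(i)}$, and by \eqref{eq:active} it has no element of order four. Thus $|Q_s^{(i)}|\leq4$, and so $p+1\leq|Q^{(i)}|\leq8$.
\end{proof}

We will need a refinement in order to exclude $\SL(2,7)$ in Section~\ref{sec:main}.

\begin{lem}\label{lem:four}
In Theorem~\ref{thm:chief}, suppose that $A=GX$, that $(T_j,T_j\cap D)$ is $(\PSL(2,7),\F_{21})$ for all $j$, and that $A/X$ has cyclic Sylow $2$-subgroups. Then some subgroup of $Q$ induces on $X/Y$ the same group of automorphisms as a four-subgroup of some $T_i$.
\end{lem}
\begin{proof}
We continue the previous proof, with $s$ and $i$ as in \eqref{eq:active}. We saw that $Q_s^{(i)}$ is a four-group and that $Q^{(i)}$ has order $8$. So $Q^{(i)}\cong\D_4$ is regular on $\Delta_i$. The involutions of $\PGL(2,7)\setminus\PSL(2,7)$ have fixed points, and therefore $Q^{(i)}\leq T_i$.

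Since $Q_s$ has at most two orbits on $\Omega$, \eqref{eq:orbits} gives $I(Q_s)=\{i\}$. As $Q_s\trianglelefteq\grp sQ$, it follows that $\grp sQ$ normalises $T_i$. In particular, $Q$ acts on $T_i$ by inner automorphisms.

The group $QX/X$ is cyclic. For each $t\in S$, the subgroup $\Phi(Q)X/X$ lies in the cyclic group $Q_tX/X$, so it is normalised by $t$. Hence $\Phi(Q)X\trianglelefteq A$. This normal subgroup normalises $T_i$ and acts on it by inner automorphisms, so it does the same to every $T_j$. Thus $\Phi(Q)\leq XC$, where $C=\C_A(X/Y)$. Since $Q/(Q\cap X)$ is cyclic, we get $|Q:Q\cap XC|\leq2$.

It follows that $Q_s\cap XC$ has at most four orbits on $\Omega$, so its image $J$ in $XC/C\cong X/Y$ has order at least $8^k/4$. Therefore $J$ has index at most four in a Sylow $2$-subgroup of $X/Y$, and $J\cap T_i\neq1$. Now $J\cap T_i$ lies in $Q_s^{(i)}$ and is normalised by $\grp sQ$. If it had order two, it would be the centre of both $Q^{(i)}$ and $(Q^s)^{(i)}$, contrary to \eqref{eq:active}. So $J\cap T_i$ is a four-group.
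\end{proof}

The group $\PSL(2,7)$ occurs in Theorem~\ref{thm:chief} with $G=\F_{21}$. None of the alternating groups can be omitted either.

\begin{eg}
Let $m\geq3$ and let $Q=\D_4\times\ZZ_2^{m-3}$ act on itself by right multiplication. Let $G$ be generated by all permutations $s$ of $Q$ that fix $1$ and satisfy \eqref{eq:adm}. Then $A=QG$ is a subgroup of $\Sym(2^m)$ with point-stabiliser $G$, and $\Aut(Q)\leq G$.

A Sylow $2$-subgroup $\D_4$ of $\PSL(2,7)$ is regular on the eight cosets of $\F_{21}$. So, by Proposition~\ref{prop:env}, $G$ contains a copy of $\F_{21}$ that acts on the first coordinate, transitively on $\D_4\setminus\{1\}$. Let $z$ generate $\Z(\D_4)$. For each $y\neq1$ in $\ZZ_2^{m-3}$, some automorphism of $Q$ maps $(1,y)$ to $(z,y)$ and, for non-central $x\in\D_4$, another maps $(x,1)$ to $(x,y)$. Hence $A$ is $2$-transitive. Its socle is then regular elementary abelian or simple, so $A\leq\AGL(m,2)$, $A\leq\PGL(2,2^m-1)$ or $A\geq\Alt(2^m)$.

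If $m=3$, then $\Aut(\D_4)$ contains a $4$-cycle, which forces $A=\Sym(8)$. For general $m$, therefore, $G$ contains $\Sym(7)$ acting on the first coordinate. A transposition in this subgroup fixes exactly $6\cdot2^{m-3}$ points, which rules out the first two possibilities. So $A\geq\Alt(2^m)$. Acting on the cosets of $Q$, the group $A$ is a colour group on $G$, and $G\cap\Alt(2^m)=\Alt(2^m-1)$.
\end{eg}

\section{No element of order four}\label{sec:nofour}

\begin{thm}\label{thm:nofour}
Let $G$ be a group with no element of order four, and let $A$ be a colour group on $G$ in which $G$ is not normal. Then $G$ has a sign triple or $A$ has a composition factor isomorphic to $\PSL(2,7)$. In the latter case, $G$ has normal subgroups $M_0<M$ with $M/M_0\cong\F_{21}^k$ for some $k\geq1$.
\end{thm}
\begin{proof}
No section of $G$ has an element of order four, whereas $\PSL(2,7)$ and $\Alt(7)$ do. So if $A$ has a chief factor $X/Y\cong\PSL(2,7)^k$, then Theorem~\ref{thm:chief} gives $(G\cap X)/(G\cap Y)\cong\F_{21}^k$. Assume that there is no such factor and that $G$ has no sign triple.

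Let $Y$ be the largest normal subgroup of $A$ that normalises $G$, and let $X/Y$ be a minimal normal subgroup of $A/Y$. Then $X$ does not normalise $G$, so $X\neq(G\cap X)Y$. By Theorem~\ref{thm:chief}, $X/Y$ is abelian, and it is a $2$-group because $|A:G|$ is a power of $2$. As $G\cap Y$ is a normal subgroup of $2$-power index in $Y$, the group $N=\OO^2(X)=\OO^2(Y)$ lies in $G$. We replace $A$ by $GX$, in which $G$ is still not normal.

Let $K$ be the kernel of $A$ on the set of $N$-orbits and let $E=K\cap Q$. Every element of $S$ is an involution or has odd order. So, by Lemma~\ref{lem:basic}(iii), the elements of $S\setminus N$ normalise $E$, and by Lemma~\ref{lem:sign} they centralise it.

Now $XK/K$ is a normal $2$-subgroup of the colour group $A/K$, and $G/N$ has no element of order four. By Lemma~\ref{lem:basic}(iii) and (i), $XK/K$ has trivial point-stabilisers, that is, $Q\cap XK=E$. Hence $Q/E$ embeds in $A/XK$, which is a quotient of $G$. In particular, $Q/E$ is abelian.

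We claim that every $s\in S\setminus\N_G(Q)$ is a $Q$-eigenelement. This is clear if $s\in N$. Otherwise, $s$ has odd order and centralises $E$, and $E\leq Q_s$. The group $\grp sQ$ is generated by $Q$ and $Q^s$, so it centralises $Q_s/E$. By coprime action, $s$ centralises $Q_s$. Thus $\grp s$ is characteristic in $\grp s\times Q_s$ and is normalised by $Q$, and the claim follows.

Let $N_1$ be generated by all the $Q$-eigenelements of $G$. It is normalised by $Q$ and by $\N_G(Q)$, and $S\subseteq N_1\cup\N_G(Q)$. So $N_1\trianglelefteq A$. Lemma~\ref{lem:sign}, applied to $N_1$ and $Q$, shows that $Q$ normalises $G$, a contradiction.
\end{proof}

\begin{cor}
Suppose that $G$ has no element of order four and no normal subgroups $M_0<M$ with $M/M_0\cong\F_{21}^k$. Then $G$ is non-CCA if and only if it has a sign triple.
\end{cor}

A simple group has no sign triple. We thus recover the result of \cite{MMVsimple} that simple groups with no element of order four are CCA.

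\section{Cyclic or quaternion Sylow $2$-subgroups}\label{sec:main}

A group has no four-subgroup exactly when its Sylow $2$-subgroups are cyclic or generalised quaternion. In the cyclic case, which includes that of odd order, it has a normal $2$-complement and is soluble.

\begin{thm}\label{thm:main}
Let $G$ be a group with no four-subgroup and let $R$ be a Sylow $2$-subgroup of $G$. If $R$ is generalised quaternion, then $G$ is non-CCA. Otherwise, write $R=\grp r$ and $G=O\rtimes R$, and let $\rho$ be the automorphism of $O$ induced by $r$. Then $G$ is non-CCA if and only if at least one of the following holds.
\begin{enumerate}[\rm(1)]
\item $G$ has a sign triple $(N,L,E)$ with $|N|$ odd.
\item $G$ has an envelope.
\item $|R|\geq4$, and some maximal subgroup of $G$ contains $R$ but does not contain every square root of the involution of $R$.
\item $|R|\geq4$, and there is $\alpha\in\Aut(O)$ such that $\alpha^2=1$ and $(\alpha\rho)^2$ is an involution commuting with $\rho$.
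\end{enumerate}
In particular, a group of order not divisible by four is non-CCA if and only if it satisfies {\rm(1)} or {\rm(2)}.
\end{thm}

The quaternion case is Corollary~\ref{cor:quat}. Conditions (1), (2) and (4) are sufficient by Propositions~\ref{prop:sign}, \ref{prop:env} and~\ref{prop:reverse}. A subgroup $H$ as in (3) has odd index and equals $(H\cap O)R$, so (3) is sufficient by Lemma~\ref{lem:coprime} and Proposition~\ref{prop:roots}. Necessity will follow from Proposition~\ref{prop:nec}.

For the rest of this section, $R$ is cyclic and $\tau$ is its involution, if it has one. Conditions (3) and (4) do not depend on the choice of $R$ or $r$. Indeed, they are invariant under conjugation and, in (4), we have $(\alpha\rho^j)^2=(\alpha\rho)^2$ for odd $j$. Given a colour group on $G$, some element of $S$ generates $G$ modulo $O$, so we may and do assume that $r$ is admissible.

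\begin{lem}\label{lem:key}
Suppose that {\rm(3)} fails and that, if $|R|=4$, then $R\leq\Z(G)$. Let $V$ be a normal $2$-subgroup of a colour group $A$ on $G$. Then $O$ centralises $V$.
\end{lem}
\begin{proof}
The group $RQ$ is a Sylow $2$-subgroup of $A$, so it contains $V$. Hence $[1]^V=[W]$ with $W\leq R$. Let $S_0$ be obtained from $S$ by deleting the square roots of $\tau$ that lie outside $R$. Since (3) fails, $S_0$ generates $G$. We show that every $s\in S_0$ normalises $U=V\cap Q_r$. This is clear if $s\in R$, so let $s\notin R$.

Suppose first that $s$ does not normalise $V\cap Q$. Then $1\neq s^2\in W$, so $s$ is a $2$-element, and $|s|\geq8$ by the choice of $S_0$. Thus $s^2$ has order at least four and is a power of both $s$ and $r$. By Lemma~\ref{lem:basic}(ii), $Q_s=Q_{s^2}=Q_r$, and so $s$ normalises $U$.

Suppose next that $s$ normalises $V\cap Q$. If $r$ does too, then $U=V\cap Q$ and we are done. Otherwise $1\neq r^2\in W$. If $|R|=4$, then $s$ commutes with $r$ and so normalises $(V\cap Q)\cap(V\cap Q)^r=U$. If $|R|\geq8$, then $U$ is the kernel of $V$ on $[W]$, by Lemma~\ref{lem:basic}(ii). This kernel is the core of $V\cap Q$ in $V$, which $s$ normalises.

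It follows that $U=1$. So $V$ is isomorphic to a normal subgroup of the cyclic or dihedral $2$-group $RQ/Q_r$. Hence $\Aut(V)$ is a $2$-group, and we are done, unless $V$ is a four-group. In that case $RQ/Q_r\cong\D_4$, so $|R|=4$ and $r$ induces an involution in $\Aut(V)\cong\Sym(3)$. The image of $O$ in $\Aut(V)$ has odd order and centralises this involution, so it is trivial.
\end{proof}

\begin{prop}\label{prop:nec}
Suppose that {\rm(1)}, {\rm(3)} and {\rm(4)} all fail. Let $A$ be a colour group on $G$ in which $G$ is not normal, and let $N=\OO(A)$. Then $A/N$ has a component. If $X/N$ is the product of the $G$-conjugates of a component, then $GX$, with its normal subgroups $N$ and $X$, is an envelope of $G$.
\end{prop}
\begin{proof}
We first show that $R$ is central if $|R|=4$. In this case $\rho^2=1$, as otherwise (4) holds with $\alpha=1$. So $\tau$ is central and every conjugate of $r$ is a square root of $\tau$. Since (3) fails, a maximal subgroup containing $\N_G(R)$ would contain the normal closure of $R$, contrary to the Frattini argument. Hence $R\trianglelefteq G$ and $G=O\times R$.

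As $|A:G|$ is a power of $2$, we have $N\leq O$. We use bars for images in $A/N$. Let $K$ be the kernel of $A$ on the set of $N$-orbits, let $E=K\cap Q$ and let $L=\N_G(E)$. An element $s$ of prime power order with $1\neq s^2\in N$ lies in $N$, so $S\subseteq N\cup L$ by Lemma~\ref{lem:basic}(iii). Since (1) fails, Lemma~\ref{lem:sign} shows that $L$ centralises $E$, that $E$ normalises $G$ and is faithful on $N$, and that
\begin{equation}\label{eq:frat}
E\cap\Phi(Q)=1.
\end{equation}
In particular, $E$ is elementary abelian and $\ba G=\ba L$ centralises $\ba K=\ba E$.

Condition (3) also fails for $\ba G$. Indeed, if $\ba t^{\,2}=\ba\tau$, then the preimage of $\grp{\ba t}$ has a Sylow $2$-subgroup containing $\tau$, and this is generated by a square root of $\tau$ that maps to $\ba t$. We may therefore apply Lemma~\ref{lem:key} to the colour group $A/K$, and we find that $\ba O$ centralises $\OO_2(\ba A)/\ba K$. By coprime action,
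\begin{equation}\label{eq:cent}
[\ba O,\OO_2(\ba A)]=1.
\end{equation}

\textbf{Case 1:} $\ba A$ has no component.

Since $\OO(\ba A)=1$, the subgroup $\OO_2(\ba A)$ contains its centraliser. So $N=O$, by \eqref{eq:cent}. We have $r\in L$, and hence $E\leq Q_r$. Conversely, $Q_r$ fixes every point of $[R]$ and hence every $O$-orbit. Thus $E=Q_r$.

As $E$ normalises $G$ and $Q$ does not, there exists $q\in Q\setminus Q_r$, and $|R|\geq4$. The group $RQ/E$ is dihedral, with $q$ and $qr$ mapping to reflections. So $q^2=1$ by \eqref{eq:frat}, and $e=(qr)^2\in E$. If $e=1$, then $q$ normalises $R$, and $Q=\grp{E,q}$ normalises $G$. Hence $e$ is an involution. It commutes with $r$ and acts non-trivially on $O$. Thus (4) holds with $\alpha$ induced by $q$, a contradiction.

\textbf{Case 2:} $\ba A$ has a component.

Let $X$ be as in the statement, let $B=GX$ and let $Y/N=\Z(\ba X)$. Note that $\ba Y\leq\OO_2(\ba A)$. Now $X/Y$ is a chief factor of the colour group $B$, and $G$ is soluble. By Theorem~\ref{thm:chief}, $X/Y\cong\PSL(2,7)^k$, and $(G\cap X)Y/Y$ meets each simple factor in a self-normalising subgroup $\F_{21}$, so it is $\F_{21}^k$. If $Y=N$, then $B$ is an envelope, as required. Otherwise, since the Schur multiplier of $\PSL(2,7)$ has order two, the components of $\ba X$ are isomorphic to $\SL(2,7)$. We show that this is impossible.

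The group $B/X$ is a quotient of $G$, so Lemma~\ref{lem:four} applies to $B$. It provides $q_1,q_2\in Q\cap B$ and elements $x_1,x_2$ of one component of $\ba X$ such that $\grp{x_1,x_2}$ is quaternion of order $8$ and each $c_j=x_j^{-1}\ba{q_j}$ centralises $\ba X/\ba Y$. As $\ba X$ is perfect, the Three Subgroups Lemma shows that $c_j$ centralises $\ba X$. Modulo $\ba X$, the group $\grp{c_1,c_2}$ is a $2$-subgroup of $B/X$ and hence cyclic, while its intersection with $\ba X$ is central in it. So $c_1$ and $c_2$ commute. Setting $z=[q_1,q_2]$, we conclude that $\ba z=[x_1,x_2]$ is a non-trivial element of $\ba Y$.

We have $z\in\Phi(Q)\leq Q_r$. Now $R$ normalises $Q_r$, and $\ba O$ centralises $\ba z$ by \eqref{eq:cent}. Hence all $\ba G$-conjugates of $\ba z$ lie in $\ba Q$. This means that $z$ fixes every $N$-orbit, so $z\in E\cap\Phi(Q)$, contrary to \eqref{eq:frat}.
\end{proof}

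This completes the proof of Theorem~\ref{thm:main}.

\section{Sylow cyclic groups of arbitrary order}\label{sec:sylow}

For Sylow cyclic groups, the conditions of Theorem~\ref{thm:main} can be read off directly from the group.

\begin{thm}\label{thm:sylow}
A Sylow cyclic group $G$ is non-CCA if and only if at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ has a normal subgroup isomorphic to $\F_{21}$.
\item Some element of order four inverts a non-identity element of odd order.
\item $|G:\Z(G)|\equiv4\pmod8$.
\end{enumerate}
Moreover, suppose that {\rm(b)} and {\rm(c)} fail, and let $A$ be a colour group on $G$ in which $G$ is not normal. Then $A$ has a normal subgroup $T\cong\PSL(2,7)$ such that $T\cap G\cong\F_{21}$ and $A=T\,\N_A(G)$.
\end{thm}
\begin{proof}
We use the notation of Theorem~\ref{thm:main}. By the classical structure theorem, $G=\grp a\rtimes\grp b$, where $\grp a=G'$ and $\gcd(|a|,|b|)=1$. As $G'\leq O$, we may assume that $R\leq\grp b$.

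Let $N\leq G$ have odd order. Both $N'$ and $N/N'$ are cyclic, so $\Aut(N)'$ centralises both of them and has odd order. In a sign triple $(N,L,E)$, we would get $[E,L]\leq E\cap\Aut(N)'=1$. Hence (1) fails.

\emph{Conditions {\rm(4)} and {\rm(c)} are equivalent.} Since $\C_R(O)$ is the Sylow $2$-subgroup of $\Z(G)$, (c) says that $\rho$ has order four. In that case (4) holds with $\alpha=1$. Conversely, if (4) holds and $e=(\alpha\rho)^2$, then $[\rho,\alpha]=e\rho^{-2}$ is a $2$-element of $\Aut(O)'$. So $\rho^2=e$, and $\rho$ has order four.

\emph{Conditions {\rm(3)} and {\rm(b)} are equivalent.} We may assume that $|R|\geq4$. Let $t\in R$ have order four. If (3) holds, then $\grp t$ is not the only subgroup of order four in $\C_G(\tau)=\C_O(\tau)\rtimes R$, so it is not normal there. Hence $t$ induces an involution on $\C_O(\tau)$ and inverts a non-identity element.

Conversely, if (b) holds, then $t$ inverts an element of some odd prime order $p$, and this element lies in $G'$. It follows that $t$ inverts a generator $y$ of the Sylow $p$-subgroup of $G'$, and so $(yt)^2=\tau$. The subgroup $\grp{a^p,b}$ has index $p$ and contains $R$ but not $yt$. Thus (3) holds.

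\emph{Condition {\rm(a)} implies {\rm(2)}.} Let $\F_{21}\cong F\trianglelefteq G$. Then $\Z(F)=1$, and $\Aut(F)\cong\AGL(1,7)$ is the normaliser of $\F_{21}$ in $\PGL(2,7)$. So $G$ embeds in $\PGL(2,7)\times G/F$, meeting $X=\PSL(2,7)\times1$ in $F$. Then $GX$ is an envelope with $N=1$.

It now suffices to prove the final statement, since its conclusion implies (a). Take $N$ and $X$ as in Proposition~\ref{prop:nec}. The Sylow $7$-subgroups of $A$ are cyclic, so $A/N$ has at most one component of order divisible by $7$. Hence $X\trianglelefteq A$ and $X/N\cong\PSL(2,7)$. As $\Aut(N)$ is soluble, $X=N\C_X(N)$. As $|N|$ is odd and the Schur multiplier of $\PSL(2,7)$ has order two, $X=N\times T$ with $T\cong\PSL(2,7)$. Then $T\trianglelefteq A$ and $F=T\cap G\cong\F_{21}$.

Since $F$ is the normaliser in $T$ of a Sylow $7$-subgroup, $A=T\,\N_A(F)$. Note that $G\leq\N_A(F)$. If $G$ were not normal in the colour group $\N_A(F)$, then the previous paragraph would give a normal subgroup $T_1\cong\PSL(2,7)$ of $\N_A(F)$. But then $F\times T_1$ would have non-cyclic Sylow $7$-subgroups. Hence $\N_A(F)\leq\N_A(G)$.
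\end{proof}

When $|G|$ is not divisible by four, (b) and (c) fail. We then recover the normal subgroup $T$ of \cite[Theorem~5.1]{MMV}, as well as the decomposition $G=(F\times\C_O(F))\rtimes R$.

\begin{rem}
No condition of Theorem~\ref{thm:main} is redundant. By the proof above, $\F_{21}$, the dicyclic group of order $12$ and $\AGL(1,5)$ satisfy only (2), only (3) and only (4), respectively. The group $\ZZ_3\wr\ZZ_3$ satisfies only (1).
\end{rem}

Outside the Sylow cyclic case, envelopes with $N\neq1$ are needed.

\begin{eg}
As $-7$ is a square modulo $11$, the group $\PSL(2,7)$ acts faithfully on $V=\ZZ_{11}^3$. So $G=V\rtimes\F_{21}$ has the envelope $V\rtimes\PSL(2,7)$ and is non-CCA. The elements of order $7$ are irreducible on $V$, so the normal subgroups of $G$ are $1$, $V$, $V\rtimes\ZZ_7$ and $G$. In particular, $G$ has no envelope with $N=1$.

Nor does $G$ have a sign triple $(N,L,E)$. Clearly $N$ would be neither $1$ nor $G$. If $N=V$, then an element of order $7$ in $L$ fixes each of the at most three common eigenspaces of $E$, so $E$ consists of scalars. If $N=V\rtimes\ZZ_7$, then $|\Aut(N)|=11^3\cdot1330\cdot3$, so $|E|\leq2$. In both cases $L$ would centralise $E$.
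\end{eg}

\begin{rem}\label{rem:open}
Two cases of the general problem are not settled here. The first is that of groups containing both $\ZZ_4$ and $\ZZ_2^2$, for which we prove only Theorem~\ref{thm:chief} and the sufficient conditions of Section~\ref{sec:constr}. The second is that of groups containing $\ZZ_2^2$ but not $\ZZ_4$ that have normal subgroups $M_0<M$ with $M/M_0\cong\F_{21}^k$. For these, Theorem~\ref{thm:nofour} leaves only colour groups with a composition factor $\PSL(2,7)$, but we do not have a criterion for the existence of such a colour group.
\end{rem}

\end{document}
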